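\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{thm}

\def\NN{\mathbb{N}}
\def\ZZ{\mathbb{Z}}
\def\cS{\mathcal{S}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\def\fa{\mathfrak{a}}
\def\fm{\mathfrak{m}}
\def\fp{\mathfrak{p}}
\def\sH{\mathsf{H}}
\def\sK{\mathsf{K}}
\def\D{\mathsf{D}}
\def\Dfb{\mathsf{D^f_b}}
\def\KInj{\mathsf{K}(\operatorname{\mathsf{Inj}}R)}
\def\depth{\operatorname{\mathsf{depth}}}
\def\Ext{\operatorname{\mathsf{Ext}}}
\def\tExt{\widehat{\mathsf{Ext}}{}}
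\def\Hom{\operatorname{\mathsf{Hom}}}
\def\Tor{\operatorname{\mathsf{Tor}}}
\def\Ker{\operatorname{\mathsf{Ker}}}
\def\Spec{\operatorname{\mathsf{Spec}}}
\def\hsup{\operatorname{\mathsf{hsup}}}
\def\hinf{\operatorname{\mathsf{hinf}}}
\def\Gdim{\operatorname{\mathsf{Gdim}}}
\def\qpd{\operatorname{\mathsf{qpd}}}
\def\thick{\mathsf{thick}}
\def\Cone{\mathsf{Cone}}
\def\id{\mathsf{id}}
\def\ltensor{\otimes^{\mathbb{L}}}
\def\rHom{\mathbb{R}\mathsf{Hom}}
\def\bi{\mathbf{i}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[Vanishing theorems force filtrations]{Vanishing theorems force filtrations: converses to the theorems on quasi-projective dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A complex of finite quasi-projective dimension satisfies Auslander's condition, the derived depth formula and, if its Gorenstein dimension is finite, symmetry of Ext vanishing. The proofs use a filtration of a perfect complex by shifts of the given complex. We prove that such properties, when tested against all modules, are equivalent to the existence of a filtration of a weaker type. Over any commutative noetherian ring, Auslander's condition corresponds to the top end of the filtration, and Tor-rigidity of finite order to the bottom end. For complexes of finite Gorenstein dimension, the depth formula corresponds to the top end, and symmetry of Ext vanishing to both ends. Over a Gorenstein ring these four properties, imposed on all finitely generated modules, are therefore equivalent. The resulting class of rings, unlike that of AB rings, is stable under localization. We also show that every complex with homology of finite length over a local ring is a direct summand of a complex of finite quasi-projective dimension.
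\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

All rings in this paper are commutative and noetherian, and $R$ is such a ring. Modules are not assumed to be finitely generated unless we say so.

Tor and Ext vanish in a very orderly way over a local complete intersection. Murthy \cite{Mur} proved that sufficiently many consecutive vanishing Tor modules force all the later ones to vanish. Huneke and Wiegand \cite{HW} proved the depth formula, and Avramov and Buchweitz \cite{AvB} proved that eventual vanishing of Ext is symmetric. These rings also satisfy \emph{Auslander's condition}: if $\Ext^i_R(M,N)$ vanishes for large $i$, then it vanishes from a point that depends only on $M$. Jorgensen and \c{S}ega \cite{JS1,JS2} showed that Auslander's condition and symmetry can fail over Gorenstein rings. This leaves the problem of deciding which modules have these properties.

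Many sufficient conditions have been found. They include finite complete intersection dimension \cite{AGP}, reducible complexity \cite{Ber}, finiteness of reducing dimensions \cite{AC,AHT}, and finite quasi-projective dimension \cite{GJT}. Matsui \cite{Mat} defined the last of these for a complex $M$ by asking for a finite filtration of a non-zero perfect complex with factors
\[
M[t]^{\oplus a_t},\ M[t-1]^{\oplus a_{t-1}},\ \ldots,\ M[s]^{\oplus a_s}\qquad(a_t,a_s>0),
\]
in this order. From such a filtration he deduced the derived depth formula, Auslander's condition and, for finite Gorenstein dimension, the symmetry theorem.

We prove converses to these results. Call a filtration of a perfect complex a \emph{weak quasi-projective filtration by $M$} if each factor is either perfect or of the form $M[n]^{\oplus a}$, with no condition on the order. It \emph{has a top} if the first factor is of the second kind and carries a shift larger than all the others. It \emph{has a bottom} if the last factor is of the second kind and carries a shift smaller than all the others. Matsui's filtrations have both. Our first theorem shows that each end encodes exactly one classical vanishing property.

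\begin{thm}[Theorem \ref{main}, Corollary \ref{AC}]\label{i1}
Let $M$ be a homologically finite complex over $R$.
\begin{enumerate}[\rm(1)]
\item {\rm(Auslander's condition)}
There is a weak quasi-projective filtration by $M$ with a top if and only if there is an integer $b$ such that every $R$-module $N$ satisfies
\[
\Ext_R^{\gg0}(M,N)=0\ \Longrightarrow\ \Ext_R^{>b}(M,N)=0.
\]
\item {\rm(Rigidity)}
There is a weak quasi-projective filtration by $M$ with a bottom if and only if there are integers $b$ and $g\ge1$ such that every $R$-module $N$ and every $n>b$ satisfy
\[
\Tor^R_{n}(M,N)=\cdots=\Tor^R_{n+g-1}(M,N)=0\ \Longrightarrow\ \Tor^R_{\ge n}(M,N)=0.
\]
\end{enumerate}
In both statements Ext and Tor may be interchanged.
\end{thm}
\noindent
Theorem \ref{main} also gives an equivalent test that uses only finitely generated modules, with homomorphisms in place of objects.

Let $E$ be the direct sum of the injective hulls of the simple $R$-modules. The next theorem contains converses to versions for arbitrary modules of \cite[Theorems 4.2 and 6.10]{Mat}.

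\begin{thm}[Theorems \ref{depth} and \ref{symm}]\label{i2}
Let $M$ be a homologically finite complex with $\Gdim_R(M)<\infty$.
\begin{enumerate}[\rm(1)]
\item {\rm(Derived depth formula)}
There is a weak quasi-projective filtration by $M$ with a top if and only if
\[
\depth_{R_\fp}(M_\fp\ltensor_{R_\fp}N_\fp)=\depth_{R_\fp}(M_\fp)+\depth_{R_\fp}(N_\fp)-\depth(R_\fp)
\]
for all primes $\fp$ and all $R$-modules $N$ with $\Tor^R_{\gg0}(M,N)=0$.
\item {\rm(Symmetry)}
There is a weak quasi-projective filtration by $M$ with a top and a bottom if and only if every $R$-module $N$ satisfies
\[
\Ext_R^{\gg0}(M,N)=0\ \Longleftrightarrow\ \Ext_R^{\gg0}(N,M\ltensor_RE)=0.
\]
\end{enumerate}
\end{thm}

Huneke and Jorgensen \cite{HJ} called a Gorenstein local ring an \emph{AB ring} if pairs of finitely generated modules satisfy Auslander's condition with a uniform bound. They showed that a uniform bound on gaps in Ext implies the AB property, and that the AB property implies symmetry. By \cite{CJ,KLOT,KLS}, a Gorenstein local ring is AB exactly when it satisfies the derived depth formula. Huneke and Jorgensen asked whether the AB property localizes, and Lyle and Nasseh \cite{LN} recently showed that it does not. Once the second module is arbitrary, all these properties coincide and behave well under change of rings.

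\begin{thm}[Corollaries \ref{gor} and \ref{rings}, Theorem \ref{dom}]\label{i3}
Say that $R$ satisfies {\rm(W)} if every homologically finite complex has a weak quasi-projective filtration with a top and a bottom.
\begin{enumerate}[\rm(1)]
\item Let $R$ be Gorenstein of finite Krull dimension. Then {\rm(W)} is equivalent to each of Auslander's condition, rigidity, the derived depth formula and symmetry, required for all finitely generated $M$ and all $N$.
\item Condition {\rm(W)} passes to localizations, can be checked at maximal ideals, descends along faithfully flat maps, and passes to quotients by regular sequences.
\item If each localization $R_\fp$ is a complete intersection or is dominant in the sense of \cite{Tak}, then $R$ satisfies {\rm(W)}.
\end{enumerate}
\end{thm}

Finally, we return to quasi-projective dimension itself.

\begin{thm}[Corollary \ref{summand}]\label{i4}
Over a local ring, every complex with homology of finite length is a direct summand of a complex of finite quasi-projective dimension. If the ring is not a complete intersection, then finiteness of quasi-projective dimension does not pass to direct summands.
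\end{thm}

The converses have two limits, and neither can simply be removed. Theorem \ref{i1}(1) becomes false if $N$ runs only over finitely generated modules, and also if weak filtrations are replaced by Matsui's; see Example \ref{limits}. We do not know whether a complex having a top and a bottom always generates, together with $R$, the same thick subcategory as some complex of finite quasi-projective dimension; see Question \ref{q}.

The main tool is the Nullstellensatz of Bondarko and Sosnilo \cite{BS}: a subcategory closed under extensions and direct summands is the zero set of a cohomological functor. We apply it to subcategories that are closed under the shift in only one direction. Following Krause \cite{Kra}, we represent the functor by an acyclic complex of injective modules. The cycles of this complex are the test modules that we need.

Section 2 introduces weak filtrations, and Section 3 constructs the test modules. Section 4 treats Auslander's condition and rigidity, and Section 5 treats the depth formula and symmetry. Section 6 is about change of rings. Section 7 compares weak filtrations with quasi-projective dimension.

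\section{Preliminaries}

This section fixes notation and translates the existence of a top or a bottom into a statement about generation.

\subsection{Conventions and basic facts}

\begin{conv}
We follow the notation of \cite{Mat}, and refer to \cite{CFH} for derived categories. Complexes are indexed homologically, and $X^n$ means $X_{-n}$. The category $\Dfb(R)$ consists of the \emph{homologically finite} complexes, those whose total homology is finitely generated. We write $\hsup(X)$ and $\hinf(X)$ for the largest and smallest degrees in which $X$ has homology. Over a local ring with residue field $k$, the depth of $X$ is the least $i$ with $\Ext_R^i(k,X)\neq0$, and is $\infty$ if there is no such $i$.

The functor $(-)^\vee=\Hom_R(-,E)$ is exact and faithful. A complex $M\in\Dfb(R)$ has a resolution by finitely generated projective modules that vanishes in low degrees. Hence every module $N$ satisfies
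\begin{equation}\label{dual}
\Tor_i^R(M,N)^\vee\cong\Ext^i_R(M,N^\vee),\qquad \Ext_R^i(M,N)^\vee\cong\Tor_i^R(M,N^\vee).
\end{equation}
For the same reason, $\Ext_R^i(M,-)$ commutes with filtered colimits of modules and with flat base change.

For classes of objects $\cX$ and $\cY$ in a triangulated category, $\cX*\cY$ is the class of objects $Z$ that fit into an exact triangle $X\to Z\to Y\to X[1]$ with $X\in\cX$ and $Y\in\cY$. This operation is associative by the octahedral axiom.
\end{conv}

\begin{dfn}
For $M\in\Dfb(R)$ and $I\subseteq\ZZ$, let $\gen{M}_I$ be the smallest full subcategory of $\Dfb(R)$ that contains all perfect complexes and all $M[i]$ with $i\in I$, and is closed under extensions and direct summands. We use the notation $\gen M_{\le n}$ and $\gen M_{\ge n}$ for half-lines.
\end{dfn}

An extension of direct summands of $X$ and $Y$ is a direct summand of an extension of $X$ and $Y$. So $\gen M_I$ consists of the direct summands of objects in the classes $C_1*\cdots*C_\ell$, where each $C_j$ is perfect or equal to $M[i]$ for some $i\in I$. Note that $\gen M_I[n]=\gen M_{I+n}$, and that $\thick(R\oplus M)$ is the union of the subcategories $\gen M_{[-c,c]}$.

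We shall use an observation familiar from the work of Thomason \cite{Tho}. If $Z\simeq M\oplus M'$, then the endomorphism $0\oplus\id_{M'}$ of $Z$ has cone $M\oplus M[1]$. Thus
\begin{equation}\label{thom}
M\oplus M[1]\in Z*Z[1].
\end{equation}

\subsection{Weak filtrations}

\begin{dfn}
Let $M\in\Dfb(R)$. A \emph{weak quasi-projective filtration by $M$} is a sequence
\[
0\simeq F^{m}\to F^{m-1}\to\cdots\to F^0
\]
in $\Dfb(R)$ in which $F^0$ is perfect, possibly zero, and each factor $C^j=\Cone(F^{j+1}\to F^j)$ is specified to be either a perfect complex or an \emph{$M$-factor} $M[n_j]^{\oplus a_j}$ with $a_j>0$.
\begin{enumerate}[\rm(1)]
\item It \emph{has a top} if $C^{m-1}$ is an $M$-factor and $n_{m-1}>n_j$ for all other $M$-factors.
\item It \emph{has a bottom} if $C^{0}$ is an $M$-factor and $n_{0}<n_j$ for all other $M$-factors.
\end{enumerate}
For brevity we say that $M$ \emph{has a top} (resp.\ \emph{has a bottom}) if some such filtration does.
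\end{dfn}

Giving the filtration amounts to giving a relation $F^0\in C^{m-1}*\cdots*C^0$. A non-zero complex $M$ has $\qpd_R(M)<\infty$ in the sense of \cite[Definition 3.3]{Mat} when there is such a filtration with $F^0\not\simeq0$ in which all factors are $M$-factors and $n_{m-1}>\cdots>n_0$. Such a complex has a top and a bottom. The residue field of a local ring is an example: filter the Koszul complex on the maximal ideal by its good truncations.

\begin{lem}\label{ends}
Let $M\in\Dfb(R)$.
\begin{enumerate}[\rm(1)]
\item $M$ has a top if and only if $M\in\gen M_{\le-1}$. In this case $\gen M_{\le n}=\thick(R\oplus M)$ for all $n$.
\item $M$ has a bottom if and only if $M\in\gen M_{\ge1}$. In this case $\gen M_{\ge n}=\thick(R\oplus M)$ for all $n$.
\item If $M$ has a top and has a bottom, then a single filtration has both.
\item Each of the two properties depends only on the subcategory $\thick(R\oplus M)$.
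\end{enumerate}
\end{lem}

\begin{proof}
(1) A filtration with a top gives $F^0\in M[t]^{\oplus a}*G$ with $G\in\gen M_{\le t-1}$. Rotating the triangle, we obtain $M[t]^{\oplus a}\in G[-1]*F^0$. Hence $M\in\gen M_{\le -1}$.

Conversely, assume $M\in\gen M_{\le-1}$. Then $\gen M_{\le0}=\gen M_{\le-1}$. Shifting this equality shows that $\gen M_{\le n}$ is independent of $n$, so it equals $\thick(R\oplus M)$. In particular, $M$ is a direct summand of an iterated extension $Z$ of perfect complexes and shifts $M[i]$ with $i\le-3$. Put $L=M\oplus M[1]$, so that $L\in M[1]*M$. By \eqref{thom},
\[
0\in L*L[1]\subseteq M[1]*M*Z[1]*Z[2].
\]
Expanding $Z$ gives a filtration with top $M[1]$.

(2) A filtration with a bottom gives $M[s]^{\oplus a}\in F^0*G[1]$ with $G\in\gen M_{\ge s+1}$, so $M\in\gen M_{\ge1}$. For the converse, argue as in (1) with $Z$ built from shifts $i\ge2$, and use
\[
0\in L[-1]*L\subseteq Z[-1]*Z*M[1]*M.
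\]

(3) Shift a filtration with a top until the shifts of all its $M$-factors exceed those of a given filtration with a bottom. Concatenating the two gives a filtration of the direct sum of the two perfect complexes.

(4) Suppose that $\thick(R\oplus M)=\thick(R\oplus M')$, and choose $c$ with $M\in\gen{M'}_{[-c,c]}$. If $M$ has a top, then $M'\in\gen M_{\le-c-1}\subseteq\gen{M'}_{\le-1}$ by (1). The argument for bottoms is the same.
\end{proof}

By (4), replacing $M$ with a high syzygy module of a projective resolution changes neither property.

\section{Test modules}

In this section we turn the failure of generation into a module with prescribed vanishing of Ext.

Represent each $X\in\Dfb(R)$ by a bounded complex of finitely generated modules, and let $X\to\bi X$ be an injective resolution. The homotopy category $\KInj$ of complexes of injective modules has coproducts. We use the following facts from \cite[Lemma 2.1 and Proposition 2.3]{Kra}. The functor $\bi\colon\Dfb(R)\to\KInj$ is exact and fully faithful, each $\bi X$ is compact, and
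\[
\Hom_{\KInj}(\bi X,J)\cong\sH^0(\Hom_R(X,J))\qquad(J\in\KInj).
\]
For a fixed $J$ we put $h^i(X)=\sH^i(\Hom_R(X,J))$. Then $h^i(X)\cong h^0(X[-i])$.

The next proposition is a representable form of the main theorem of \cite{BS}. We include a proof, which is the small object argument also used in \cite{PS}.

\begin{prop}\label{sep}
Let $\cS\subseteq\Dfb(R)$ be a full subcategory that contains the perfect complexes and is closed under extensions and direct summands. Let $M\in\Dfb(R)$ be an object outside $\cS$. Then there is an acyclic complex $J$ of injective modules such that $h^0(M)\ne0$ and $h^0(X)=0$ for all $X\in\cS$.
\end{prop}

\begin{proof}
Identify $\Dfb(R)$ with its image under $\bi$, and put $J_0=M$. Given $J_n$, let $S_n$ be the coproduct of copies of $X$ indexed by all morphisms $X\to J_n$, where $X$ runs over representatives of the isomorphism classes in $\cS$. Let $J_{n+1}$ be the cone of the canonical morphism $S_n\to J_n$, and let $J$ be the homotopy colimit of the $J_n$.

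For compact $X$ we have $\Hom(X,J)\cong\varinjlim\Hom(X,J_n)$. Hence $h^0$ vanishes on $\cS$. Since all shifts of $R$ lie in $\cS$, the complex $J$ is acyclic.

Let $W_n$ be the cocone of $M\to J_n$. Then $W_0=0$, and the octahedral axiom gives exact triangles $W_n\to W_{n+1}\to S_n\to W_n[1]$. We claim that every morphism from an object of $\Dfb(R)$ to $W_n$ factors through an object of $\cS$.

This is clear for $n=0$. Assume it for $n$, and let $f\colon C\to W_{n+1}$ be a morphism with $C\in\Dfb(R)$. By compactness, the composite $C\to S_n$ factors through a finite subcoproduct $S'\in\cS$. Form an exact triangle $C'\to C\to S'\to C'[1]$ in $\Dfb(R)$. The composite $C'\to C\to W_{n+1}$ becomes zero in $S_n$, so it lifts to $W_n$. By induction it factors through some $S''\in\cS$. Let $V$ be the homotopy pushout of $C\leftarrow C'\to S''$, that is, the cone of $C'\to C\oplus S''$. Then $f$ factors through $V$. Also $V\in S''*S'\subseteq\cS$, which proves the claim.

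Suppose that $M\to J$ is zero. Then $M\to J_n$ is zero for some $n$, so $\id_M$ factors through $W_n$. By the claim, $M$ is a direct summand of an object of $\cS$. This is a contradiction, and so $h^0(M)\neq0$.
\end{proof}

\begin{lem}\label{cycles}
Let $J$ be an acyclic complex of injective modules, and put $N_m=\Ker(J^{-m}\to J^{-m+1})$. For $M\in\Dfb(R)$ and $m\in\ZZ$, one has
\[
\Ext^i_R(M,N_m)\cong h^{i-m}(M)\qquad(i>\hsup(M)).
\]
\end{lem}

\begin{proof}
We may assume that $M$ is non-zero. Put $u=\hsup(M)$, and represent $M$ by a bounded complex with $M_j=0$ for $j>u$. The stupid truncation $J^{\ge-m}$ is an injective resolution of $N_m[m]$. The module $\Hom_R(M,J)^n$ is the direct sum of the modules $\Hom_R(M_j,J^{n-j})$. Hence $\Hom_R(M,J)$ and $\Hom_R(M,J^{\ge-m})$ agree in degrees $n\ge u-m$, and their cohomology agrees in degrees $n>u-m$. Take $n=i-m$.
\end{proof}

\section{Auslander's condition and rigidity}

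We treat the two ends together by means of a sign. Condition (4) below is modelled on the converse ghost lemma of Oppermann and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{OS}.

\begin{thm}\label{main}
Let $M\in\Dfb(R)$ and $\varepsilon\in\{1,-1\}$. The following conditions are equivalent.
\begin{enumerate}[\rm(1)]
\item $M$ has a top if $\varepsilon=1$, and has a bottom if $\varepsilon=-1$.
\item There are integers $b$ and $g\ge1$ such that, for every module $N$ and every $i>b$,
\[
\Ext_R^{i+\varepsilon j}(M,N)=0\ \text{ for }1\le j\le g\quad\Longrightarrow\quad\Ext^i_R(M,N)=0.
\]
\item Condition {\rm(2)} holds with Tor in place of Ext.
\item There are integers $b$ and $g,\ell\ge1$ with the following property. Let $i>b$, and let $N^{(0)}\to\cdots\to N^{(\ell)}$ be homomorphisms of finitely generated modules, each of which is annihilated by $\Ext_R^{i+\varepsilon j}(M,-)$ for $1\le j\le g$. Then their composite is annihilated by $\Ext^i_R(M,-)$.
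\end{enumerate}
\end{thm}

\begin{proof}
Put $I=\{-\varepsilon j\mid j\ge1\}$. By Lemma \ref{ends}, condition (1) says that $M\in\gen M_I$.

(1)$\Rightarrow$(3), (4): The complex $M$ is a direct summand of some $Z\in C_1*\cdots*C_\ell$, where each $C_r$ is perfect or has the form $M[-\varepsilon j]$ with $1\le j\le g$. Let $b$ bound the projective dimensions of the perfect factors, and let $i>b$. The functors $\Tor_i^R(C_r,-)$ and $\Ext^i_R(C_r,-)$ vanish on modules for the perfect factors. For the other factors they are $\Tor^R_{i+\varepsilon j}(M,-)$ and $\Ext_R^{i+\varepsilon j}(M,-)$. Condition (3) now follows from the long exact sequences.

For (4), we show by induction on $\ell$ that a composite of $\ell$ maps, each annihilated by all the functors $\Ext^i_R(C_r,-)$, is annihilated by $\Ext^i_R(Z,-)$. The case $\ell=1$ is clear. Write $Z\in Z'*C_\ell$ with $Z'\in C_1*\cdots*C_{\ell-1}$, and take $\xi\in\Ext^i_R(Z,N^{(0)})$. By induction, the image of $\xi$ in $\Ext^i_R(Z,N^{(\ell-1)})$ restricts to zero on $Z'$. So it comes from $\Ext^i_R(C_\ell,N^{(\ell-1)})$, and the last map annihilates it.

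(3)$\Rightarrow$(2): Apply (3) to $N^\vee$ and use \eqref{dual}.

(4)$\Rightarrow$(2): Let $N$ and $i$ satisfy the hypothesis of (2), and let $\xi\in\Ext_R^i(M,N)$. The class $\xi$ comes from a finitely generated submodule $N^{(0)}\subseteq N$. Suppose that $N^{(r)}\subseteq N$ has been chosen. The modules $\Ext_R^{i+\varepsilon j}(M,N^{(r)})$ with $1\le j\le g$ are finitely generated, and they map to zero in the colimit over all finitely generated submodules of $N$. Hence they map to zero for some finitely generated $N^{(r+1)}\supseteq N^{(r)}$. After $\ell$ steps, (4) gives $\xi=0$.

(2)$\Rightarrow$(1): Suppose that $M\notin\gen M_I$. Proposition \ref{sep} provides an acyclic complex $J$ of injective modules with
\begin{equation}\label{witness}
h^0(M)\neq0,\qquad h^{\varepsilon j}(M)=0\quad(j\ge1).
\end{equation}
Choose $m>\max\{b,\hsup(M)+g\}$. By Lemma \ref{cycles}, we have $\Ext_R^{m+\varepsilon j}(M,N_m)=0$ for $1\le j\le g$, whereas $\Ext^m_R(M,N_m)\ne0$. This contradicts (2).
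\end{proof}

For $\varepsilon=-1$, conditions (2) and (3) can be applied repeatedly with increasing $i$. Up to a change of $b$, they are thus the rigidity statements of Theorem \ref{i1}(2). For $\varepsilon=1$, the finite window may be replaced with a half-line.

\begin{cor}\label{AC}
The following conditions on $M\in\Dfb(R)$ are equivalent.
\begin{enumerate}[\rm(1)]
\item $M$ has a top.
\item There is $b$ such that $\Tor^R_{\gg0}(M,N)=0$ implies $\Tor^R_{>b}(M,N)=0$ for every module $N$.
\item There is $b$ such that $\Ext_R^{\gg0}(M,N)=0$ implies $\Ext_R^{>b}(M,N)=0$ for every module $N$.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem \ref{main}(3) and descending induction show that (1) implies (2). By \eqref{dual}, (2) implies (3). If (1) fails, take $J$ satisfying \eqref{witness} with $\varepsilon=1$. For every $m>\hsup(M)$, Lemma \ref{cycles} gives $\Ext_R^{>m}(M,N_m)=0$ and $\Ext_R^m(M,N_m)\ne0$. Thus (3) fails.
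\end{proof}

\section{The depth formula and symmetry of Ext vanishing}

In this section $M\in\Dfb(R)$ is a non-zero complex of finite Gorenstein dimension, and $M^*=\rHom_R(M,R)$. Recall from \cite{Chr} that $M^*\in\Dfb(R)$, that $M\to M^{**}$ is an isomorphism, and that $d:=\Gdim_R(M)$ equals $-\hinf(M^*)$.

Choose resolutions $P\to M$ and $Q\to\Hom_R(P,R)$ by finitely generated projective modules, with $P_i=0$ for $i\ll0$ and $Q_i=0$ for $i<-d$. The adjoint morphism $P\to\Hom_R(Q,R)$ represents the biduality morphism. Its cocone $T$ is therefore an acyclic complex of finitely generated projective modules. Up to a shift, $\Hom_R(T,R)$ is the cone of $Q\to\Hom_R(P,R)$, so it is acyclic too. Tate cohomology is given by
\[
\tExt^i_R(M,N)=\sH^i(\Hom_R(T,N)).
\]

\begin{lem}\label{tate}
Let $N$ be an $R$-module.
\begin{enumerate}[\rm(1)]
\item One has $\tExt^i_R(M,N)\cong\Ext^i_R(M,N)$ for $i>d$, and $\tExt^{-i-1}_R(M,N)\cong\Tor_i^R(M^*,N)$ for $i\gg0$.
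\item If $0\to N'\to U\to N\to0$ is exact and $U$ is projective or injective, then $\tExt^i_R(M,N)\cong\tExt_R^{i+1}(M,N')$ for all $i$.
\item If $M$ has a top and $\tExt_R^{\gg0}(M,N)=0$, then $\tExt_R^{*}(M,N)=0$.
\item If $M$ has a bottom and $\tExt_R^{\ll0}(M,N)=0$, then $\tExt_R^{*}(M,N)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $T_i=P_i$ for $i\ge d$, and $T_{-i-1}=\Hom_R(Q_i,R)$ for $i\gg0$.

(2) The complex $\Hom_R(T,U)$ is acyclic. For injective $U$ this holds because $T$ is acyclic. For projective $U$ it holds because $\Hom_R(T,U)\cong\Hom_R(T,R)\otimes_RU$.

For the remaining parts, let $\Omega^mN$ be an $m$-th syzygy of $N$. By (1) and (2),
\[
\tExt^i_R(M,N)\cong\Ext_R^{i+m}(M,\Omega^mN)\qquad(i+m>d).
\]

(3) Take $b\geq d$ as in Corollary \ref{AC}(3). The right-hand side vanishes whenever $i+m>b$. Since $m$ is arbitrary, the assertion follows.

(4) Take $b\ge d$ and $g$ as in Theorem \ref{main}(2) with $\varepsilon=-1$. For all large $m$, we have $\Ext^j_R(M,\Omega^mN)=0$ for $b<j\le b+g$. Hence this module vanishes for all $j>b$. Again the assertion follows by letting $m$ grow.
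\end{proof}

That vanishing of Tate homology implies the depth formula is a theorem of Christensen and Jorgensen \cite{CJ}. We include the short argument needed here.

\begin{thm}[Derived depth formula]\label{depth}
The following conditions are equivalent.
\begin{enumerate}[\rm(1)]
\item $M$ has a top.
\item For every module $N$ with $\Tor^R_{\gg0}(M,N)=0$ and every $\fp\in\Spec R$, one has
\[
\depth_{R_\fp}(M_\fp\ltensor_{R_\fp}N_\fp)=\depth_{R_\fp}(M_\fp)+\depth_{R_\fp}(N_\fp)-\depth(R_\fp).
\]
\end{enumerate}
In this case, the conditions of Corollary \ref{AC} hold with $b=d$.
\end{thm}

\begin{proof}
Let $N$ be a module for which $T\otimes_RN$ is acyclic. Then
\[
M\ltensor_RN\simeq P\otimes_RN\simeq\Hom_R(Q,R)\otimes_RN\simeq\rHom_R(M^*,N).
\]
Localize at $\fp$, and let $k$ be the residue field of $R_\fp$. Adjunction gives
\[
\rHom_{R_\fp}(k,M_\fp\ltensor_{R_\fp}N_\fp)\simeq\rHom_{R_\fp}(k\ltensor_{R_\fp}M^*_\fp,N_\fp).
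\]
The complex $k\ltensor_{R_\fp}M_\fp^*$ is a direct sum of shifts of $k$. By Nakayama's lemma the smallest shift is $\hinf(M_\fp^*)$. Therefore
\begin{equation}\label{eqdepth}
\depth_{R_\fp}(M_\fp\ltensor_{R_\fp}N_\fp)=\hinf(M_\fp^*)+\depth_{R_\fp}(N_\fp).
\end{equation}
The case $N=R$ is the Auslander--Bridger formula
\begin{equation}\label{ABr}
\depth_{R_\fp}(M_\fp)-\depth(R_\fp)=\hinf(M_\fp^*)\ge-d.
\end{equation}

(1)$\Rightarrow$(2): By \eqref{dual} and Lemma \ref{tate}(1),(3), the complex $\Hom_R(T,N^\vee)\cong(T\otimes_RN)^\vee$ is acyclic. So $T\otimes_RN$ is acyclic, and we may combine \eqref{eqdepth} with \eqref{ABr}.

(2)$\Rightarrow$(1): Suppose that $\Tor^R_q(M,N)\neq0$ and $\Tor^R_{>q}(M,N)=0$. Let $\fp$ be an associated prime of $\Tor^R_q(M,N)$. Then $M_\fp\ltensor_{R_\fp}N_\fp$ has depth $-q$. Since $\depth_{R_\fp}(N_\fp)\ge0$, the formula in (2) and \eqref{ABr} give $q\le d$. Thus Corollary \ref{AC}(2) holds with $b=d$. By \eqref{dual}, so does Corollary \ref{AC}(3).
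\end{proof}

For a finitely generated second argument, sufficient conditions for symmetry are given in \cite{AMMS} and \cite[Theorem 6.10]{Mat}. They involve a dualizing complex, whose role is played below by $E$. Condition (2) is the analogue for arbitrary modules of the conclusion of \cite[Proposition 6.7(2)]{Mat}.

\begin{thm}[Symmetry]\label{symm}
The following conditions are equivalent.
\begin{enumerate}[\rm(1)]
\item $M$ has a top and a bottom.
\item For every module $N$, each of the conditions $\tExt_R^{\gg0}(M,N)=0$ and $\tExt_R^{\ll0}(M,N)=0$ implies $\tExt^*_R(M,N)=0$.
\item For every module $N$, one has $\Ext_R^{\gg0}(M,N)=0$ if and only if $\Ext_R^{\gg0}(N,M\ltensor_RE)=0$.
\end{enumerate}
\end{thm}

\begin{proof}
Since $E$ is injective, $M\ltensor_RE\simeq\Hom_R(\Hom_R(P,R),E)$. Hence
\[
\Ext^i_R(N,M\ltensor_RE)\cong\Tor_i^R(M^*,N)^\vee.
\]
By Lemma \ref{tate}(1), condition (3) therefore says that $\tExt_R^{\gg0}(M,N)=0$ if and only if $\tExt_R^{\ll0}(M,N)=0$. So (2) implies (3). By Lemma \ref{tate}(3),(4), condition (1) implies (2).

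Suppose that (1) fails. Then \eqref{witness} holds for some sign $\varepsilon$ and some acyclic complex $J$ of injective modules. The product $J'=\prod_{l\ge0}J[\varepsilon l]$ is again an acyclic complex of injective modules, and
\[
\sH^i(\Hom_R(M,J'))\cong\prod_{l\ge0}h^{i+\varepsilon l}(M).
\]
This module is zero when $\varepsilon i>0$ and non-zero when $\varepsilon i\le0$. Let $N'_m$ be the cycle modules of $J'$, indexed as in Lemma \ref{cycles}. For fixed $i$ and large $m$, Lemmas \ref{tate} and \ref{cycles} give
\[
\tExt_R^i(M,N'_0)\cong\Ext_R^{i+m}(M,N'_m)\cong\sH^i(\Hom_R(M,J')).
\]
Thus $\tExt^*_R(M,N_0')$ vanishes eventually in one direction and not in the other. Hence (3) fails.
\end{proof}

\begin{cor}\label{gor}
Let $R$ be a Gorenstein ring of finite Krull dimension. The following conditions are equivalent, where $M$ runs over the finitely generated modules and $N$ over all modules.
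\begin{enumerate}[\rm(1)]
\item $R$ satisfies {\rm(W)}.
\item For each $M$ there is $b$ such that $\Ext_R^{\gg0}(M,N)=0$ implies $\Ext_R^{>b}(M,N)=0$.
\item $\Ext_R^{\gg0}(M,N)=0$ implies $\Ext_R^{>\dim R}(M,N)=0$.
\item For each $M$ there are $b$ and $g$ such that the vanishing of $g$ consecutive modules $\Tor_i^R(M,N)$ with $i>b$ implies the vanishing of all later ones.
\item $\Tor^R_{\gg0}(M,N)=0$ implies the derived depth formula at every prime.
\item $\Ext_R^{\gg0}(M,N)=0$ if and only if $\Ext_R^{\gg0}(N,M\ltensor_RE)=0$.
\end{enumerate}
\end{cor}

\begin{proof}
Every object of $\Dfb(R)$ has finite Gorenstein dimension, and for a module this dimension is at most $\dim R$. The functor $(-)^*$ is a duality of $\Dfb(R)$ that preserves perfect complexes. It takes $\gen X_I$ to $\gen{X^*}_{-I}$, so $X$ has a top if and only if $X^*$ has a bottom. Thus every complex has a top if and only if every complex has a bottom. By Lemma \ref{ends}(4), it suffices to check either statement on modules. Now apply Theorem \ref{main}, Corollary \ref{AC}, and Theorems \ref{depth} and \ref{symm}.
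\end{proof}

\section{Change of rings}

We return to an arbitrary $M\in\Dfb(R)$. Throughout this section, ``has an end'' stands consistently for one of the two properties ``has a top'' and ``has a bottom''. Accordingly, $I$ denotes the set of negative integers or the set of positive integers.

Let $\fa(M)$ be the set of $r\in R$ such that $r\cdot\id_M$ factors through an object of $\gen M_I$. This is an ideal, because $\gen M_I$ is closed under finite direct sums. It is the unit ideal exactly when $M$ has an end.

\begin{thm}\label{change}
Let $M\in\Dfb(R)$.
\begin{enumerate}[\rm(1)]
\item If $M$ has an end and $R\to S$ has finite flat dimension, then $S\ltensor_RM$ has an end over $S$.
\item If $R\to S$ is faithfully flat and $S\otimes_RM$ has an end over $S$, then $M$ has an end.
\item The complex $M_\fp$ has an end if and only if $\fa(M)\not\subseteq\fp$. In particular, such primes form an open set, and $M$ has an end if and only if $M_\fm$ does for all maximal ideals $\fm$.
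\item Let $x\in R$ be a non-zerodivisor, $S=R/(x)$, and $X\in\Dfb(S)$. If $X$ has an end over $R$, then it has an end over $S$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The exact functor $S\ltensor_R-$ maps $\Dfb(R)$ to $\Dfb(S)$ and preserves perfect complexes.

(2) We have $S\otimes_R\Ext^i_R(M,N)\cong\Ext^i_S(S\otimes_RM,S\otimes_RN)$ for every $R$-module $N$. Hence condition (2) of Theorem \ref{main} descends.

(3) If $\fa(M)\not\subseteq\fp$, then $\id_{M_\fp}$ factors through an object of $\gen{M_\fp}_I$. Conversely, let $M_\fp$ be a direct summand of some $Z\in C_1*\cdots*C_\ell$, where the $C_j$ are perfect over $R_\fp$ or of the form $M_\fp[i]$ with $i\in I$. Each $C_j$ is the localization of an object of $\gen M_I$; for a perfect factor, clear denominators in the differentials.

For $X,Y\in\Dfb(R)$, one has $\Hom_{\D(R)}(X,Y)_\fp\cong\Hom_{\D(R_\fp)}(X_\fp,Y_\fp)$. So each connecting morphism lifts to $R$ after multiplication by a unit of $R_\fp$, and this does not change its cone. By induction on $\ell$, we get $Z\simeq Z'_\fp$ for some $Z'\in\gen M_I$. Clearing denominators once more gives morphisms $M\to Z'\to M$ whose composite is $r\cdot\id_M$ with $r\notin\fp$.

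(4) Put $W=S\ltensor_RX$. There is a standard exact triangle
\[
X[1]\to W\to X\to X[2]
\]
in $\D(S)$. To obtain it, let $K$ be the Koszul DG algebra on $x$, and apply $-\ltensor_KX$ to the exact sequence $0\to S[1]\to S\otimes_RK\to S\to0$ of DG $(S,K)$-bimodules.

By (1), the complex $W$ has an end over $S$. Since $W\in\gen X_{[0,1]}$, Lemma \ref{ends} shows that all shifts of $W$ lie in $\gen X_I$. The triangle gives $X\in X[-2]*W[-1]$ and $X\in W*X[2]$. The first relation proves the assertion for tops, and the second proves it for bottoms.
\end{proof}

\begin{cor}\label{rings}
Condition {\rm(W)} passes to localizations and to quotients by regular sequences. It descends along faithfully flat maps, and it can be checked at maximal ideals. Local complete intersections satisfy {\rm(W)}.
\end{cor}

\begin{proof}
By Lemma \ref{ends}(4), condition (W) can be tested on finitely generated modules. Each such module over a localization of $R$ is extended from $R$. So the first assertions follow from Theorem \ref{change}. A regular local ring satisfies (W), since all its homologically finite complexes are perfect. The completion of a complete intersection is a quotient of a regular local ring by a regular sequence, and the last assertion follows.
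\end{proof}

Following Takahashi \cite{Tak}, a local ring is \emph{dominant} if its residue field belongs to $\thick(R\oplus X)$ for every non-perfect $X\in\Dfb(R)$. Among the examples in \cite{Tak} are the Burch rings and the local rings with quasi-decomposable maximal ideal.

\begin{lem}\label{closed}
Let $(R,\fm,k)$ be local. Suppose that $k\in\thick(R\oplus M)$, and that $M_\fp$ has an end for every prime $\fp\ne\fm$. Then $M$ has an end.
\end{lem}

\begin{proof}
Choose $c$ with $k\in\gen M_{[-c,c]}$. Since $k$ has a top and a bottom, every shift of $k$ lies in both $\gen k_{\le-c-1}$ and $\gen k_{\ge c+1}$. Hence every shift of $k$ lies in $\gen M_I$, and so does every complex with homology of finite length.

Suppose that $M\notin\gen M_I$, and take $J$ as in Proposition \ref{sep} for $\cS=\gen M_I$. Put $Y=\Hom_R(M,J)$ and $\fa=\fa(M)$. Then $\sH^0(Y)$ is non-zero and is annihilated by $\fa$. By Theorem \ref{change}(3), the ideal $\fa$ is $\fm$-primary. Let $K$ be the Koszul complex on generators $x_1,\ldots,x_e$ of $\fa$. All shifts of $K\otimes_RM$ lie in $\gen M_I$, so the complex
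\[
\Hom_R(K,Y)\cong\Hom_R(K\otimes_RM,J)
\]
is acyclic.

In the case of tops we have $\sH^{>0}(Y)=0$, and so $\sH^e(\Hom_R(K,Y))\cong\sH^0(Y)/\fa\sH^0(Y)\ne0$. In the case of bottoms we have $\sH^{<0}(Y)=0$, and so $\sH^0(\Hom_R(K,Y))\cong(0:_{\sH^0(Y)}\fa)\neq0$. Either way we have a contradiction.
\end{proof}

\begin{thm}\label{dom}
Suppose that, for each prime $\fp$, the ring $R_\fp$ is a complete intersection or is dominant. Then $R$ satisfies {\rm(W)}.
\end{thm}

\begin{proof}
Let $M\in\Dfb(R)$. We show by induction on the height of $\fp$ that $M_\fp$ has a top and a bottom. This is clear if $M_\fp$ is perfect. It follows from Corollary \ref{rings} if $R_\fp$ is a complete intersection. In the remaining case, Lemma \ref{closed} applies to $M_\fp$ by dominance and the induction hypothesis. Theorem \ref{change}(3) completes the proof.
\end{proof}

\begin{eg}\label{limits}
(1) Lyle and Nasseh \cite{LN} constructed a one-dimensional AB ring $R$ with a localization that is not AB. By Corollaries \ref{gor} and \ref{rings}, this ring does not satisfy (W). So some finitely generated $R$-module has no top, although it satisfies Auslander's condition against all finitely generated modules.

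(2) Let $R=k[x,y]/(x,y)^2$. High syzygies over $R$ are $k$-vector spaces, so $R$ is dominant and satisfies (W). Since $R$ is not a complete intersection, some homologically finite complex has infinite quasi-projective dimension by \cite[Proposition 5.4]{Mat}. This complex satisfies both conditions of Theorem \ref{i1}, but admits no filtration in Matsui's sense.
\end{eg}

\section{Comparison with quasi-projective dimension}

By Lemma \ref{ends}(4), having a top or a bottom is a property of a thick subcategory. In this section we show that finiteness of quasi-projective dimension depends strongly on the chosen generator. The proof develops the construction for direct sums in \cite[Proposition 3.6(3)]{Mat}.

\begin{thm}\label{pad}
Let $Y\in\Dfb(R)$ be non-zero with $\qpd_R(Y)<\infty$, and let $M\in\thick(Y)$. Then there is a non-zero finite direct sum $Y'$ of shifts of $Y$ such that
\[
\qpd_R(M\oplus M[1]\oplus Y')<\infty.
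\]
\end{thm}

\begin{proof}
We may assume that $M\not\simeq0$. Put $L=M\oplus M[1]$. By \eqref{thom}, there are integers $n_1,\ldots,n_\ell$ with $L\in Y[n_1]*\cdots*Y[n_\ell]$. Let $A$ be the finite set consisting of the integers $n_r+1+r$ and $n_r-\ell-2+r$ for $1\le r\le\ell$.

Consider tuples $(f;(f_j)_{j\in A})$ of elements of $\NN[z,z^{-1}]$, and write $f^{(i)}$ for the coefficient of $z^i$ in $f$. Call a tuple \emph{admissible} if there is a sequence $\cdots\to F^{i+1}\to F^i\to\cdots$ such that $F^i\simeq0$ for $i\gg0$, the complex $F^i$ is perfect for $i\ll0$, and
\[
\Cone(F^{i+1}\to F^i)\simeq\Bigl(L^{\oplus f^{(i)}}\oplus\bigoplus_{j\in A}Y[j]^{\oplus f_j^{(i)}}\Bigr)[i]\qquad(i\in\ZZ).
\]
Taking direct sums and shifts of sequences shows that the admissible tuples are closed under addition and under multiplication by elements of $\NN[z,z^{-1}]$. We have three sources of such tuples.

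\begin{enumerate}[\rm(i)]
\item Let $a\ne0$ be the polynomial of multiplicities of a finite quasi-projective filtration by $Y$. Apply $[j]$ to this filtration. We see that the tuple with $a$ in position $j$ and zero elsewhere is admissible.
\item We have $0\in L*Y[n_1+1]*\cdots*Y[n_\ell+1]$. Give $L$ the index $0$ and the $r$-th shift of $Y$ the index $-r$. We obtain an admissible tuple $(1;(u_j))$ in which each $u_j$ is supported in degrees $[-\ell,-1]$.
\item We have $0\in Y[n_1-1]*\cdots*Y[n_\ell-1]*L$. Give the $r$-th shift of $Y$ the index $\ell+1-r$ and $L$ the index $0$. We obtain an admissible tuple $(1;(v_j))$ in which each $v_j$ is supported in degrees $[1,\ell]$.
\end{enumerate}

Put $p=1+z+\cdots+z^{\ell-1}$ and $q=(1+z^\ell)p=1+z+\cdots+z^{2\ell-1}$. Multiply (ii) by $az^\ell p$, multiply (iii) by $ap$, and add. This gives an admissible tuple
\[
(aq;(aw_j)),\qquad w_j=z^\ell pu_j+pv_j.
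\]
Each $w_j$ is supported in degrees $[0,2\ell-1]$. Hence there is $n\ge1$ such that all the polynomials $nq-w_j$ have non-negative coefficients. Adding the corresponding multiples of the tuples in (i), we find that $(aq;(naq))$ is admissible.

This is a finite filtration, in the sense of \cite{Mat}, of a perfect complex by
\[
L\oplus\bigoplus_{j\in A}Y[j]^{\oplus n},
\]
with multiplicities given by $aq$. The perfect complex is non-zero by \cite[Lemma 2.9]{Mat}. So the filtration is a finite quasi-projective filtration.
\end{proof}

\begin{cor}\label{summand}
Let $(R,\fm,k)$ be local. Every complex with homology of finite length is a direct summand of a complex of finite quasi-projective dimension. If $R$ is not a complete intersection, then some complex of finite quasi-projective dimension has a direct summand of infinite quasi-projective dimension.
\end{cor}

\begin{proof}
For the first assertion, apply Theorem \ref{pad} to $Y=k$. Suppose that $R$ is not a complete intersection. By Pollitz's theorem \cite[Theorem 5.2]{Pol}, there is a non-zero $X\in\Dfb(R)$ such that $\thick(X)$ contains no non-zero perfect complex. Let $K$ be the Koszul complex on generators of $\fm$. Then $K\otimes_RX$ is a non-zero object of $\thick(X)$ with homology of finite length. It has infinite quasi-projective dimension by \cite[Proposition 3.9]{Mat}.
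\end{proof}

Over the artinian non-AB rings of \cite{JS1}, Corollary \ref{summand} shows that a direct summand of a complex of finite quasi-projective dimension need not even have a top. On the other hand, suppose that $\thick(R\oplus M)=\thick(R\oplus X)$ and $\qpd_R(X)<\infty$. Then $M$ has a top and a bottom by Lemma \ref{ends}(4). We leave open whether every such $M$ arises in this way.

\begin{ques}\label{q}
Let $M\in\Dfb(R)$ have a top and a bottom. Is $\thick(R\oplus M)$ generated by a complex of finite quasi-projective dimension?
\end{ques}

\end{document}
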